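\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A short proof of an existence theorem for the isoperimetric ratio over scalar-flat conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

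\begin{abstract}
Consider a compact Riemannian manifold $(M^n,g)$ with boundary whose conformal class contains scalar-flat metrics. Chen, Jin and Ruan showed that one of these metrics maximizes the isoperimetric ratio, with a value above the Euclidean one, when (i) $9\le n\le 11$ and the boundary is not umbilic, or (ii) $7\le n\le 9$, the boundary is umbilic and the Weyl tensor is nonzero somewhere on it. We give a short proof that treats the two cases together and covers all $n\ge5$ in (i) and all $n\ge7$ in (ii). It uses a dual quotient, which is local, and coordinates in which the second variation of this quotient is a sum of squares.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold with nonempty boundary, of dimension $n\ge3$. Write
\[
L_g=-\Delta_g+\kappa R_g,\qquad \kappa=\frac{n-2}{4(n-1)},
\]
for its conformal Laplacian. The conformal class $[g]$ contains scalar-flat metrics exactly when the first Dirichlet eigenvalue $\lambda_1(L_g)$ is positive, and this is assumed from now on. Hang, Wang and Yan \cite{HWY} introduced the conformal invariant
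\[
\Theta(M,g)=\sup\left\{\frac{\mathrm{Vol}(M,\tilde g)^{\frac1n}}{\mathrm{Vol}(\pa M,\tilde g)^{\frac1{n-1}}}:\ \tilde g\in[g],\ R_{\tilde g}=0\right\}.
\]
For the Euclidean unit ball $B$, with boundary $S$, its value is $\Theta_0=|B|^{1/n}|S|^{-1/(n-1)}$; see \cite{HWY2,HWY}. By \cite[Theorem 1.1]{HWY}, one always has $\Theta_0\le\Theta(M,g)<\infty$, and the supremum is attained whenever
\begin{equation}\label{eq:strict}
\Theta(M,g)>\Theta_0 .
\end{equation}

\begin{conjecture}[\cite{HWY}]
Inequality \eqref{eq:strict} holds unless $(M,g)$ is conformally diffeomorphic to the closed Euclidean ball.
\end{conjecture}

Gluck and Zhu \cite{GZ} confirmed this for a Euclidean ball with a small concentric ball removed. Jin and Xiong \cite{JX} proved it in two situations:
\begin{itemize}
\item the boundary is not umbilic, and $n\ge12$;
\item the boundary is umbilic, the Weyl tensor $W_g$ is nonzero somewhere on it, and $n\ge10$.
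\end{itemize}
Chen, Jin and Ruan \cite[Theorem 1.1]{CJR} added the dimensions $9\le n\le11$ to the first and $7\le n\le9$ to the second. The theorem below contains the results of both \cite{JX} and \cite{CJR}.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a smooth compact Riemannian manifold with nonempty boundary and $\lambda_1(L_g)>0$. Assume that either
\begin{itemize}
\item[(i)] $n\ge5$ and some point of $\pa M$ is not umbilic; or
\item[(ii)] $n\ge7$, $\pa M$ is umbilic, and $W_g(P)\ne0$ for some $P\in\pa M$.
\end{itemize}
Then $\Theta(M,g)>\Theta_0$, and so $\Theta(M,g)$ is attained.
\end{theorem}

Let $P_gv$ be the solution of $L_gu=0$ with boundary values $v$. According to \cite[(2.2)]{HWY},
\begin{equation}\label{eq:primal}
\Theta(M,g)^{\frac{n-2}{2}}=\sup_{v\ne0}\frac{\|P_gv\|_{L^{2n/(n-2)}(M)}}{\|v\|_{L^{2(n-1)/(n-2)}(\pa M)}} .
\end{equation}
The earlier proofs take for $v$ a truncated bubble. In \cite{JX}, the nonlocal function $P_gv$ is expanded in conformal Fermi coordinates by iterating a Green's operator. The leading coefficient contains a term that is negative in low dimensions, together with integrals of solutions of Poisson equations in $\R^{n+4}_+$. In \cite{CJR}, these integrals are estimated from below through a series of explicit subsolutions.

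We pass instead to the dual of \eqref{eq:primal}. It involves only a test function and its first two derivatives, so no Poisson extension has to be estimated. The sign of the leading coefficient then comes from two integrations by parts, and no integral has to be evaluated. Apart from the facts quoted above from \cite{HWY2,HWY}, only textbook material is used.

The ingredients have the following sources. The adjoint of the Poisson extension, viewed as a normal derivative, appears in \cite[Section 2.1]{HWY}; the $L^2$ form of this duality is due to Fichera \cite{Fichera}. The coordinates come from York's decomposition of symmetric tensors \cite{York}. Brendle \cite{Brendle} used such a decomposition, together with the linearized Weyl tensor, to build test functions for the Yamabe functional. Brendle and Chen \cite{BC} and Chen \cite{Chen} adapted his method to manifolds with boundary. Our gauge condition \eqref{eq:gauge} is the one in \cite{Chen}, written on the ball, although we obtain it by linear algebra and not from an elliptic system. A related second variation, that of the volume among constant scalar curvature metrics with fixed boundary metric, was computed by Miao and Tam \cite{MT}. The new point here is that Chen's gauge makes the second variation of the dual quotient positive, with no correction term in the test function.

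Section \ref{sec:overview} introduces the dual quotient and states a local criterion for \eqref{eq:strict}. Section \ref{sec:proofs} proves the criterion and then checks it in the two cases of Theorem \ref{thm:main}.

\section{An overview}\label{sec:overview}

Set
\[
p=\frac{2n}{n+2},\qquad q=\frac{2(n-1)}{n}.
\]
These are the exponents conjugate to those in \eqref{eq:primal}, and both lie in $(1,2)$. For a smooth function $\phi\not\equiv0$ vanishing on $\pa M$, define
\[
J_g[\phi]=\frac{\|\pa_\nu\phi\|_{L^q(\pa M)}}{\|L_g\phi\|_{L^p(M)}},
\]
where $\nu$ is the outer unit normal. The transformation law of $L_g$ gives $J_{u^{4/(n-2)}g}[\phi/u]=J_g[\phi]$ for smooth $u>0$.

\begin{lemma}\label{lem:dual}
For every such $\phi$, we have $J_g[\phi]\le\Theta(M,g)^{\frac{n-2}2}$.
\end{lemma}

\begin{proof}
For $v\in C^\infty(\pa M)$, Green's formula, H\"older's inequality and \eqref{eq:primal} give
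\[
\Big|\int_{\pa M}v\,\pa_\nu\phi\,\ud\sigma_g\Big|=\Big|\int_M (P_gv)\,L_g\phi\,\ud\mu_g\Big|
\le\Theta(M,g)^{\frac{n-2}2}\|v\|_{L^{2(n-1)/(n-2)}}\|L_g\phi\|_{L^p}.
\]
Take the supremum over $v$ of norm one.
\end{proof}

On the Euclidean ball $(\overline B,\delta)$, equality holds for
\[
\rho(z)=\tfrac12(1-|z|^2).
\]
Indeed, $L_\delta\rho=n$, $\pa_\nu\rho=-1$ and $|S|=n|B|$, so that
\begin{equation}\label{eq:ball}
J_\delta[\rho]^2=\frac{|S|^{2/q}}{n^2|B|^{2/p}}=\Theta_0^{\,n-2}.
\end{equation}
Our test function will be a cut-off of $\rho$.

To state the criterion, we need the linearized curvature tensor of a symmetric matrix $h$ of functions or distributions on $\R^n$:
\[
\cR(h)_{ijkl}=\tfrac12\big(\pa_j\pa_kh_{il}+\pa_i\pa_lh_{jk}-\pa_i\pa_kh_{jl}-\pa_j\pa_lh_{ik}\big).
\]
Let $\cW(h)$ be its Weyl part, that is, its totally trace-free part. For a vector field $X$, put
\[
(\cD X)_{ij}=\pa_iX_j+\pa_jX_i-\tfrac2n(\dv X)\delta_{ij}.
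\]
The operator $\cR$ annihilates $\pa_iX_j+\pa_jX_i$, and $\cR(f\delta)$ is a Kulkarni--Nomizu product with $\delta$. Hence, for all distributions $X$ and $f$,
\begin{equation}\label{eq:weyl}
\cW(\cD X+f\delta)=0 .
\end{equation}
Finally, let $\Sigma=\mathrm{diag}(1,\dots,1,-1)$. A matrix function $H$ on $\overline{\R^n_+}=\{x_n\ge0\}$ extends by reflection to a matrix function $\overline H$ on $\R^n$, with $\overline H(x)=\Sigma H(\Sigma x)\Sigma$ for $x_n<0$.

\begin{proposition}\label{prop:local}
Let $d\ge1$ and $n>2d+2$ be integers. Suppose that, in a boundary chart $x\in\overline{\R^n_+}$ centered at a point of $\pa M$, some metric in $[g]$ has the form
\[
\delta+H(x)+O(|x|^{d+1}),
\]
where the entries of $H$ are homogeneous polynomials of degree $d$. If the distribution $\cW(\overline H)$ is not zero, then \eqref{eq:strict} holds.
\end{proposition}

The two cases of Theorem \ref{thm:main} correspond to $d=1$ and $d=2$. To prove the proposition, we magnify the chart by $1/\e$ and map it into $\overline B$ by an inversion. This gives metrics of the form $\delta+\e^dK+\cdots$ on the ball. Their effect on $J[\rho]$ is of order $\e^{2d}$ and is controlled by a quadratic form $Q(K)$, while the cut-off costs only $O(\e^{n-2})$. Moving the ball by the flow of a vector field $X$ replaces $K$ by $K-\cD X$. We will choose $X$ so that $Q(K-\cD X)>0$.

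\section{Proofs}\label{sec:proofs}

Repeated indices are summed from $1$ to $n$. Norms, traces, derivatives and measures are Euclidean unless a metric is indicated. A \emph{tensor} is a symmetric matrix function. A vector field $X$ on $\overline B$ is \emph{tangent} if $X\cdot z=0$ on $S$.

\subsection{Three calculus lemmas}

Put $\theta=(q+1)/2$, and note that
\begin{equation}\label{eq:constants}
\frac{\theta}{q}=1-\kappa,\qquad \theta-1=\kappa q=\frac{n-2}{2n}.
\end{equation}
Let $\gamma$ be a smooth metric on $\overline B$ with $\det\gamma=1$ and Christoffel symbols $\Gamma^k_{ij}$. Write
\[
A=\gamma^{-1},\qquad a=A^{ij}z_iz_j\big|_S,\qquad G=A^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
On $S$ we have $|\pa_\nu\rho|=a^{1/2}$ and $\ud\sigma_\gamma=a^{1/2}\ud\sigma$, where $\nu$ is the $\gamma$-unit normal. Thus
\begin{equation}\label{eq:flux}
|\pa_\nu\rho|^q\,\ud\sigma_\gamma=a^\theta\,\ud\sigma .
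\end{equation}
We will compare the numerator and the denominator of $J_\gamma[\rho]$ by means of
\[
E(\gamma)=\frac1q\int_S(a^\theta-1)-\frac1{2n}\int_B\big((L_\gamma\rho)^2-n^2\big).
\]
The first lemma shows that $E$ has no linear part at $\gamma=\delta$.

\begin{lemma}\label{lem:identity}
We have
\begin{gather}
L_\gamma\rho=\pa_i(A^{ij}z_j)+\kappa\rho\,\big(G-\pa_i\pa_jA^{ij}\big),\label{eq:Lrho}\\
E(\gamma)=\frac1q\int_S\big(a^\theta-1-\theta(a-1)\big)-\kappa\int_B\big(\tr A-n+\rho G\big)-\frac1{2n}\int_B(L_\gamma\rho-n)^2.\label{eq:E}
\end{gather}
\end{lemma}

\begin{proof}
Since $\det\gamma=1$, we have $\Gamma^k_{ki}=0$, and so $R_\gamma=A^{ij}\pa_k\Gamma^k_{ij}-G$. The identity $\pa_kA^{ij}=-\Gamma^i_{kl}A^{lj}-\Gamma^j_{kl}A^{il}$ gives $A^{ij}\Gamma^k_{ij}=-\pa_jA^{jk}$ and $\Gamma^k_{ij}\pa_kA^{ij}=-2G$. Hence $R_\gamma=G-\pa_i\pa_jA^{ij}$, which proves \eqref{eq:Lrho}. Next,
\[
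\int_B\pa_i(A^{ij}z_j)=\int_Sa,\qquad
\int_B\rho\,\pa_i\pa_jA^{ij}=\int_Bz_i\,\pa_jA^{ij}=\int_Sa-\int_B\tr A .
\]
Together with $|S|=n|B|$, these give
\[
\int_B(L_\gamma\rho-n)=(1-\kappa)\int_S(a-1)+\kappa\int_B(\tr A-n+\rho G).
\]
Now \eqref{eq:E} follows from $(L_\gamma\rho)^2-n^2=2n(L_\gamma\rho-n)+(L_\gamma\rho-n)^2$ and $1-\kappa=\theta/q$.
\end{proof}

For a trace-free tensor $T$, let $\alpha(T)=\kappa\rho\,\pa_i\pa_jT_{ij}-z_j\pa_iT_{ij}$, and define
\begin{align*}
Q(T)&=\frac{\kappa\theta}2\int_ST(z,z)^2-\frac\kappa2\int_B|T|^2
+\frac\kappa4\int_B\rho\big(|\pa T|^2-2\,\pa_kT_{ij}\pa_jT_{ik}\big)-\frac1{2n}\int_B\alpha(T)^2,\\
\|T\|^2&=\int_ST(z,z)^2+\int_B\big(|T|^2+\rho|\pa T|^2+\alpha(T)^2\big).
\end{align*}
The form $Q$ will turn out to be the quadratic part of \eqref{eq:E}. Its associated bilinear form is bounded with respect to $\|\cdot\|$, by a constant depending only on $n$. The gauge condition we use is
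\begin{equation}\label{eq:gauge}
\pa_iT_{ij}=0\quad\text{in }B,\qquad Tz\text{ is parallel to }z\quad\text{on }S.
\end{equation}

\begin{lemma}\label{lem:positive}
If a smooth trace-free tensor $T$ on $\overline B$ satisfies \eqref{eq:gauge}, then
\[
Q(T)=\frac\kappa4\left(\int_B\rho|\pa T|^2+\frac{n-2}n\int_ST(z,z)^2\right)\ge c_0\|T\|^2,
\]
where $c_0>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Clearly $\alpha(T)=0$. Integrating by parts in $z_k$ and then in $z_j$, and using \eqref{eq:gauge}, we find
\begin{equation}\label{eq:parts}
\int_B\rho\,\pa_kT_{ij}\pa_jT_{ik}=\int_Bz_kT_{ij}\pa_jT_{ik}=\int_S|Tz|^2-\int_B|T|^2=\int_ST(z,z)^2-\int_B|T|^2 .
\end{equation}
When this is inserted in $Q(T)$, the integrals of $|T|^2$ cancel. The boundary integral is left with the coefficient $\frac\kappa2(\theta-1)=\frac\kappa4\cdot\frac{n-2}n$, which proves the equality. By \eqref{eq:parts} we also have $\int_B|T|^2\le\int_ST(z,z)^2+\int_B\rho|\pa T|^2$, and the inequality follows.
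\end{proof}

\begin{lemma}\label{lem:gauge}
For every trace-free tensor $K_0$ with polynomial entries, there is a tangent polynomial vector field $X$ such that $K_0-\cD X$ satisfies \eqref{eq:gauge}.
\end{lemma}

\begin{proof}
Fix $m\ge\deg K_0+3$, and let $V$ be the finite-dimensional space of tangent polynomial vector fields of degree at most $m$. Choose $X\in V$ so that $T=K_0-\cD X$ is orthogonal to $\cD V$ in $L^2(B)$. Then
\begin{equation}\label{eq:orth}
0=\int_BT_{ij}\pa_iY_j=\int_STz\cdot Y-\int_B\dv T\cdot Y\qquad\text{for all }Y\in V.
\end{equation}
Taking $Y=\rho\dv T\in V$ shows that $\dv T=0$.

The polynomial $X\cdot z$ vanishes on $S$, so it equals $\rho f$ for a polynomial $f$ of degree at most $m-1$. Differentiating gives $z_j\pa_iX_j=-X_i-fz_i$ on $S$, and in particular $z_iz_j\pa_iX_j=-f$ there. It follows that
\[
Y=\big(K_0z-K_0(z,z)z\big)-\big(z_j\pa_jX-X+fz\big)
\]
is tangent and that, on $S$, it differs from $Tz$ by a multiple of $z$. Thus $Y|_S$ is the tangential part of $Tz$. Since $Y$ has degree at most $m$, it belongs to $V$, and \eqref{eq:orth} gives $\int_S|Y|^2=0$.
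\end{proof}

\subsection{The local criterion}

We now prove Proposition \ref{prop:local}. By conformal invariance, we may assume that $g$ itself has the stated form. Let $N=-e_n\in S$ and $w=z-N$, and consider the inversion
\[
\Psi(z)=N+\frac{2w}{|w|^2},\qquad \ud\Psi=\frac2{|w|^2}\,U,\qquad U=I-\frac{2ww^{\mathsf T}}{|w|^2}.
\]
It maps $\overline B\setminus\{N\}$ diffeomorphically onto $\overline{\R^n_+}$, and the matrix $U$ is symmetric and orthogonal. On $\overline B$ we have $\rho\le|w|$, $|\pa^\ell\Psi|\le C|w|^{-1-\ell}$ and $|\pa^\ell U|\le C|w|^{-\ell}$. Throughout, $\ell\in\{0,1,2\}$.

Let $K$ be the trace-free part of $U\,(H\circ\Psi)\,U$. Then $|\pa^\ell K|\le C|w|^{-d-\ell}$, and $\|K\|<\infty$ because $n>2d+2$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\medskip
\textbf{Step 1.} \emph{The number $\eta=\inf\|K-\cD X\|_{L^2(B)}$, taken over smooth tangent fields $X$, is positive.}

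Suppose that $\cD X_m\to K$ in $L^2(B)$, and let $Y_m=\Psi_*X_m$. Since $\Psi$ is conformal, $\cD X_m=U\,(\cD Y_m\circ\Psi)\,U$. Hence $\cD Y_m$ converges in $L^2_{\mathrm{loc}}(\overline{\R^n_+})$ to the trace-free part of $H$. Extend $Y_m$ to $\R^n$ by $Y_m(x)=\Sigma Y_m(\Sigma x)$. The extension is locally Lipschitz, because the $n$-th component of $Y_m$ vanishes on $\{x_n=0\}$. Therefore the distributions $\cD Y_m$ converge on $\R^n$ to the trace-free part of $\overline H$. By \eqref{eq:weyl} we get $\cW(\overline H)=0$, contrary to the hypothesis.

\medskip
\textbf{Step 2.} \emph{There is a smooth tangent field $X$ such that $T=K-\cD X$ satisfies $Q(T)>0$.}

The tensor $\chi(|w|/r)K$ is smooth on $\overline B$, and
\[
\|K-\chi(|w|/r)K\|^2\le Cr^{n-2d-2}\to0\qquad\text{as }r\to0.
\]
Polynomials are dense in $C^2(\overline B)$. So for every $\tau>0$ there is a trace-free polynomial tensor $K_0$ with $\|K-K_0\|\le\tau$. Take $X$ from Lemma \ref{lem:gauge}, and put $T_0=K_0-\cD X$. Then $\|T-T_0\|\le\tau$, and $\|T_0\|\ge\eta-\tau$ by Step 1. Lemma \ref{lem:positive} gives
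\[
Q(T)\ge c_0\|T_0\|^2-C(n)\big(\tau\|T_0\|+\tau^2\big),
\]
which is positive if $\tau/\eta$ is small enough. We fix such an $X$. From now on, constants may depend on $X$ but not on $\e$.

\medskip
\textbf{Step 3.} \emph{Construction of metrics on the ball.}

Multiplying $g-\delta$ by a cut-off function, we obtain a smooth metric $\hat g$ on $\overline{\R^n_+}$ that equals $g$ on a half-ball $\{|x|\le r_0\}$ of the chart and equals $\delta$ outside a compact set. For small $\e>0$, put
\[
t=\e^d,\qquad s=|w|+\e,\qquad g_\e=U\,\hat g(\e\Psi)\,U .
\]
The metric $g_\e$ is conformal to $(\e\Psi)^*\hat g$. It equals $\delta$ where $|w|\le\e/C$, so it is smooth on $\overline B$. Where $|w|\ge\e/C$, we have $|\pa^\ell(\hat g-\delta)|\le C(\e/|w|)^{d-\ell}$ at the point $\e\Psi(z)$. The chain rule and Taylor's formula therefore give
\[
|\pa^\ell(g_\e-\delta)|\le Cts^{-d-\ell},\qquad
t^{-1}(g_\e-\delta)\to U\,(H\circ\Psi)\,U\quad\text{in }C^\infty_{\mathrm{loc}}(\overline B\setminus\{N\}).
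\]

Let $\Phi_t:\overline B\to\overline B$ be the flow of $-X$ at time $t$, and set
\[
\gamma_\e=(\det\Phi_t^*g_\e)^{-1/n}\,\Phi_t^*g_\e,\qquad A=\gamma_\e^{-1}.
\]
We have $\Phi_t=\mathrm{id}-tX+O(t^2)$ in $C^3(\overline B)$. As $t\le\e$, the functions $s\circ\Phi_t$ and $s$ are uniformly comparable. So $\Phi_t^*g_\e$ satisfies the same bounds as $g_\e$, and its first-order term is that of $g_\e$ minus $\pa_iX_j+\pa_jX_i$. Its eigenvalues stay in a fixed compact subset of $(0,\infty)$, and to first order the normalization of the determinant removes the trace. Using also $t\le s^d$, we obtain
\begin{equation}\label{eq:A}
|\pa^\ell(A-I)|\le Cts^{-d-\ell},\qquad t^{-1}(A-I)\to-T\quad\text{in }C^2_{\mathrm{loc}}(\overline B\setminus\{N\}).
\end{equation}

\medskip
\textbf{Step 4.} \emph{We have $t^{-2}E(\gamma_\e)\to Q(T)$ as $\e\to0$.}

Since $\det A=1$, we have $\tr A-n=\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $A$. By \eqref{eq:A}, $t^{-1}\Gamma^k_{il}\to\frac12(\pa_iT_{kl}+\pa_lT_{ik}-\pa_kT_{il})$ away from $N$. With \eqref{eq:constants}, \eqref{eq:Lrho} and \eqref{eq:A}, this yields the following pointwise limits away from $N$:
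\begin{align*}
\frac{a^\theta-1-\theta(a-1)}{q\,t^2}&\to\frac{\kappa\theta}2\,T(z,z)^2,&
\frac{\tr A-n}{t^2}&\to\frac12|T|^2,\\
\frac{G}{t^2}&\to\frac12\,\pa_kT_{ij}\pa_jT_{ik}-\frac14|\pa T|^2,&
\frac{(L_{\gamma_\e}\rho-n)^2}{t^2}&\to\alpha(T)^2 .
\end{align*}
By \eqref{eq:A} and the inequalities $\rho\le s$ and $t\le s^d$, the two quotients in the first line are bounded by $C|w|^{-2d}$, and the two in the second line by $C|w|^{-2d-2}$. As $n>2d+2$, the function $|w|^{-2d}$ is integrable on $S$ and $|w|^{-2d-2}$ is integrable on $B$. The claim follows from \eqref{eq:E} by dominated convergence.

\medskip
\textbf{Step 5.} \emph{Conclusion.}

Let $\phi=\chi\big(|w|/(\Lambda\e)\big)\rho$, with a large constant $\Lambda$. On the set $\{|w|>\Lambda\e/2\}$ we have $|\Phi_t(z)-N|\ge(\Lambda/2-C)\e$. We can therefore fix $\Lambda$, independently of $\e$, so that $\e\Psi\circ\Phi_t$ maps this set into $\{|x|<r_0\}$. There the pull-back of $g$ is conformal to $\gamma_\e$. After multiplication by the appropriate conformal factor and extension by zero, $\phi$ becomes a smooth function on $M$ that vanishes on $\pa M$ and has the same quotient $J$. By Lemma \ref{lem:dual},
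\[
J_{\gamma_\e}[\phi]^2\le\Theta(M,g)^{n-2}.
\]

The functions $\phi$ and $\rho$ agree outside $\{|w|\le2\Lambda\e\}$. On that set $|\pa^\ell\phi|\le C\e^{1-\ell}$ and $|\pa^\ell A|\le C\e^{-\ell}$, so that $|L_{\gamma_\e}\phi|\le C/\e$. Recalling \eqref{eq:flux}, we get
\[
\int_S|\pa_\nu\phi|^q\,\ud\sigma_{\gamma_\e}\ge\int_Sa^\theta-C\e^{n-1},\qquad
\int_B(L_{\gamma_\e}\phi)^2\le\int_B(L_{\gamma_\e}\rho)^2+C\e^{n-2}.
\]
Now divide by \eqref{eq:ball}. In the numerator we use Bernoulli's inequality $y^{2/q}\ge1+\frac2q(y-1)$. In the denominator we use H\"older's inequality to pass from $L^p$ to $L^2$. The result is
\[
\left(\frac{\Theta(M,g)}{\Theta_0}\right)^{n-2}
\ge\frac{\Big(\frac1{|S|}\int_S|\pa_\nu\phi|^q\,\ud\sigma_{\gamma_\e}\Big)^{2/q}}{\frac1{n^2|B|}\int_B(L_{\gamma_\e}\phi)^2}
\ge\frac{1+\frac2{q|S|}\int_S(a^\theta-1)-C\e^{n-1}}{1+\frac1{n|S|}\int_B\big((L_{\gamma_\e}\rho)^2-n^2\big)+C\e^{n-2}} .
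\]
The denominator of the last fraction is positive. By Step 4 and the inequality $n-2>2d$, the numerator minus the denominator equals
\[
\frac2{|S|}E(\gamma_\e)+O(\e^{n-2})=\frac2{|S|}\big(Q(T)+o(1)\big)\,\e^{2d}.
\]
By Step 2, this is positive for small $\e$. Hence $\Theta(M,g)>\Theta_0$, and Proposition \ref{prop:local} is proved. \qed

\subsection{Non-umbilic boundary in dimensions $n\ge5$}

Let $P\in\pa M$ be a non-umbilic point. Label its principal curvatures $h_1,\dots,h_{n-1}$ so that $h_1\ne h_2$. In Fermi coordinates at $P$ whose tangential axes are principal directions,
\begin{equation}\label{eq:fermi}
g=\delta+H+O(|x|^2),\qquad H=-2x_n\,\mathrm{diag}(h_1,\dots,h_{n-1},0).
\end{equation}
The reflection $\overline H$ is obtained by replacing $x_n$ with $|x_n|$. Let $\mu$ be Lebesgue measure on the hyperplane $\{x_n=0\}$, so that $\pa_n^2|x_n|=2\mu$. For distinct $i,j<n$, and with no summation,
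\[
\cR(\overline H)_{inin}=2h_i\,\mu,\qquad \cR(\overline H)_{ijij}=0 .
\]
The difference $\cR(\overline H)-\cW(\overline H)$ is a Kulkarni--Nomizu product with $\delta$. For distinct $i,j\le n$, its $ijij$ component thus has the form $b_i+b_j$. These terms cancel in the combination
\[
\cW(\overline H)_{1n1n}-\cW(\overline H)_{2n2n}+\cW(\overline H)_{2323}-\cW(\overline H)_{1313}=2(h_1-h_2)\,\mu\ne0 .
\]
Proposition \ref{prop:local} with $d=1$ gives \eqref{eq:strict} for $n\ge5$. Attainment follows from \cite[Theorem 1.1]{HWY}, and part (i) of Theorem \ref{thm:main} is proved. \qed

\subsection{Umbilic boundary in dimensions $n\ge7$}

Let $P\in\pa M$ be a point with $W_g(P)\ne0$. Passing from $g$ to $e^{2f}g$ with $f(P)=0$ shifts all principal curvatures at $P$ by the same amount, namely $\pa_\nu f(P)$. Since $P$ is umbilic, we can choose $f$ so that they all vanish. The condition $W_g(P)\ne0$ is unaffected. By \eqref{eq:fermi}, in Fermi coordinates for the new metric we have
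\[
g=\delta+H+O(|x|^3),
\]
with $H$ homogeneous of degree two. The first derivatives of $g$ vanish at the origin, so the curvature tensor at $P$ is the constant tensor $\cR(H)$. Hence $\cW(\overline H)=W_g(P)\ne0$ on $\{x_n>0\}$. Proposition \ref{prop:local} with $d=2$ gives \eqref{eq:strict} for $n\ge7$. Attainment follows as before, and part (ii) of Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The dimension enters only through the condition $n>2d+2$, which makes $|w|^{-2d-2}$ integrable on $B$ and the cut-off error $\e^{n-2}$ smaller than $\e^{2d}$. The argument does not cover $n\le4$ in case (i) or $n\le6$ in case (ii). The thresholds $5$ and $7$ are the ones that the remarks in \cite[Section 3]{CJR} identify as the limits of the earlier method.
\end{remark}

\end{document}
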